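# A Hahn–Banach proof of uniqueness and characterisation for a second order vectorial $L^\infty$ problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carano, Katzourakis and Moser proved that $\|F(\cdot,\operatorname{div}(ADu))\|_{L^\infty}$ has a unique minimiser under clamped boundary conditions, and characterised it by a system of PDEs. We give a short proof that works directly in $L^\infty$. One separating hyperplane provides a multiplier common to all minimisers. One interior estimate shows that this multiplier is a function inside the domain. Uniqueness and the system then follow by maximising a linear function over a strictly convex set in $\mathbb R^N$. The proof also needs less regularity of the boundary and of $F$.

## 1. The theorem and its history

Let $\Omega\subset\mathbb R^n$ be bounded and open. Maps take values in $\mathbb R^N$ unless they are evidently scalar. Let
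$$Lu=\operatorname{div}(ADu),\qquad (Lu)_i=D_\alpha\big(A^{\alpha\beta}_{ij}D_\beta u^j\big),\qquad A^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}.$$
Throughout, one of the following holds for some $\lambda>0$.

* **(H1)** $A\in C^1(\overline\Omega)$ and $AX:X\ge\lambda|X|^2$ for all $X\in\mathbb R^{N\times n}$.
* **(H2)** $A$ is constant and satisfies the Legendre–Hadamard condition $A(\xi\otimes\eta):(\xi\otimes\eta)\ge\lambda|\xi|^2|\eta|^2$.

Here $C^1(\overline\Omega)$ consists of restrictions of $C^1(\mathbb R^n)$ functions. Put
$$\mathcal W=\Big\{u\in\bigcap_{1<q<\infty}W^{2,q}(\Omega):Lu\in L^\infty(\Omega)\Big\},\qquad \mathcal W_0=\mathcal W\cap W^{2,2}_0(\Omega).$$
Given $u_0\in\mathcal W$ and $F:\Omega\times\mathbb R^N\to\mathbb R$, define
$$\mathcal A=u_0+\mathcal W_0,\qquad E(u)=\|F(\cdot,Lu)\|_{L^\infty(\Omega)},\qquad e_\infty=\inf_{\mathcal A}E.$$
We use three hypotheses.

* **(F)** $F$ is a Carathéodory function, and there is $c>0$ such that, for a.e. $x$, the function $F(x,\cdot)$ is $C^1$, strictly convex, and satisfies $c^{-1}|\xi|^2\le F(x,\xi)\le c|\xi|^2$.
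* **(U)** Every weak solution $f\not\equiv0$ of $Lf=0$ in $\Omega$ is nonzero a.e.
* **(B)** $\partial\Omega$ is $C^1$, and some $u_*\in\mathcal A$ has $Lu_*\in C(\overline\Omega)$.

**Theorem 1.** *Assume (F), (U) and (B). Then $E$ has exactly one minimiser $u_\infty$ in $\mathcal A$, and $F(\cdot,Lu_\infty)=e_\infty$ a.e.*

*If $e_\infty=0$, then $u\in\mathcal A$ is the minimiser if and only if $Lu=0$.*

*If $e_\infty>0$, there is $f\in L^1(\Omega)$, nonzero a.e. and belonging to $W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$, such that $u\in\mathcal A$ is the minimiser if and only if*
$$F(x,Lu)\,\frac{F_\xi(x,Lu)}{|F_\xi(x,Lu)|}=e_\infty\frac{f}{|f|},\qquad Lf=0\qquad\text{a.e. in }\Omega.\tag{1}$$

The left side of the first equation is read as $0$ where $Lu=0$.

### Previous results

Katzourakis and Moser [2] treated $N=1$ and $L=\Delta$ on $C^{1,1}$ domains, with $\Delta u_0\in C(\overline\Omega)$. In [3] they treated scalar problems with lower order terms. Both papers obtain $f$ by $L^p$ approximation. Recently Katzourakis [4] characterised absolute minimisers of general level-convex supremal functionals without such approximation. His criterion is an inequality for one-sided derivatives, rather than the system (1).

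The best previous result for systems is the main theorem of Carano, Katzourakis and Moser [1, Theorem 1.4]. It gives uniqueness and the characterisation (1) under (U) and the following assumptions:

* $F$ is $C^2$ and strongly convex in $\xi$, with $F(x,0)=0$, $F\ge c^{-1}|\xi|^2$ and $|F_\xi|\le c|\xi|$;
* $\partial\Omega$ is $C^2$, and $u_0$ is $C^2$ on $\partial\Omega$ in Whitney's sense.

The first assumption implies (F), by integrating the bound on $F_\xi$. The second provides $u_*\in C^2(\mathbb R^n)$ with $u_*=u_0$ and $Du_*=Du_0$ on $\partial\Omega$. Then $u_*-u_0\in\mathcal W_0$, so (B) holds. **Thus Theorem 1 contains the main theorem of [1] in full.** I know of no earlier proof of that theorem other than the one in [1].

### What is new

The main contribution is the proof, which compares with [1] as follows.

| Task | In [1] | Here |
|---|---|---|
| Existence | $L^p$ minimisers and $\Gamma$-convergence | Direct method |
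| Multiplier | Limit of rescaled Euler–Lagrange equations | One separating hyperplane |
| Its regularity | Iterative regularity theory for $L^1$ solutions | One cutoff, no iteration |
| Its nontriviality | Analysis of a limit measure on $\partial\Omega$ | One competitor |
| System (1) | Global inversion of $FF_\xi/\lvert F_\xi\rvert$ by covering spaces, then a limit | Lagrange's rule in $\mathbb R^N$ |
| Uniqueness | A second, penalised $L^p$ approximation | The same step as (1) |

As by-products, a $C^1$ boundary suffices, and $F(x,\cdot)$ need only be $C^1$ and strictly convex. Section 4, which is not needed for Theorem 1, strengthens the sufficiency statement and shows that neither half of (B) can be dropped.

Several ideas are borrowed. Duality is a classical tool for minimum norm problems in $L^\infty$; see [5] for background. Step 3 below is a variant of the transposition proof of Weyl's lemma, which is also used in [1]. The saving comes from letting the cutoff vary only away from the support of the right-hand side. The competitor in Step 4 adapts the boundary correction of [2]; see also [1, Lemma 3.1]. Its role resembles that of Strebel's frame mappings [7].

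## 2. Two textbook facts

The proof uses only the following elliptic theory. Both facts concern ordinary $W^{1,2}$ weak solutions.

**(E1) Lax–Milgram.** *The map $L:W^{1,2}_0(\Omega)\to W^{-1,2}(\Omega)$ is an isomorphism.*

Indeed, $\int ADv:Dv\ge\lambda\int|Dv|^2$ on $W_0^{1,2}(\Omega)$. This is immediate under (H1), and follows from Plancherel's theorem under (H2).

**(E2) Interior Calderón–Zygmund estimate.** *Let $V'\Subset V$ be bounded open sets, let $A\in C^1(\overline V)$ satisfy the Legendre–Hadamard condition, and let $2\le q<\infty$. If $v\in W^{1,2}(V)$ and $Lv\in L^q(V)$, then $v\in W^{2,q}(V')$ and*
$$\|v\|_{W^{2,q}(V')}\le C\big(\|Lv\|_{L^q(V)}+\|v\|_{W^{1,2}(V)}\big),$$
*with $C$ independent of $v$.*

This is the interior $W^{2,2}$ theory of [6, Chapter 4] together with the gradient estimate [6, Theorem 7.2], applied to $v$ and then to its first derivatives.

## 3. Proof of Theorem 1

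Write $e=e_\infty$. By (F), $e\le E(u_0)<\infty$.

### Step 1. A minimiser exists

Extend $\phi\in W^{2,2}_0(\Omega)$ by zero and apply (E2) on a neighbourhood of $\overline\Omega$ where $A$ is still elliptic. This gives
$$\|\phi\|_{W^{2,q}(\Omega)}\le C_q\big(\|L\phi\|_{L^q(\Omega)}+\|\phi\|_{W^{1,2}(\Omega)}\big),\qquad 2\le q<\infty.\tag{2}$$

Let $u_0+\phi_k$ be a minimising sequence. By (F), $L\phi_k$ is bounded in $L^\infty$. By (E1) and (2), $\phi_k$ is bounded in every $W^{2,q}$. So a subsequence converges weakly in $W_0^{2,2}$ to a map $\phi$ that lies in every $W^{2,q}$.

For $t>e$, the set $\{g\in L^2:F(\cdot,g)\le t\text{ a.e.}\}$ is convex and closed, hence weakly closed. It therefore contains $L(u_0+\phi)$. Thus $u_0+\phi$ belongs to $\mathcal A$ and is a minimiser.

If $e=0$, the minimisers are exactly the $u\in\mathcal A$ with $Lu=0$, and by (E1) there is only one. From now on let $e>0$.

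### Step 2. Separation

The function $J(g)=\|F(\cdot,g)\|_{L^\infty}$ on $L^\infty(\Omega)$ is convex and bounded on bounded sets, hence continuous. So $\{J<e\}$ is an open convex set. It contains $0$ and, by the definition of $e$, is disjoint from the affine space $L\mathcal A$.

By the Hahn–Banach theorem there is $\ell\in(L^\infty(\Omega))^*$ such that $\ell(g)<\ell(Lu)$ whenever $J(g)<e$ and $u\in\mathcal A$. Taking $g=0$ shows that $\ell$ is positive on the affine space $L\mathcal A$, hence constant there. After normalising,
$$\ell(Lu)=1\quad\text{for all }u\in\mathcal A,\qquad\qquad \ell(g)\le1\quad\text{whenever }J(g)\le e.\tag{3}$$
To include the case $J(g)=e$, we used $J(tg)\le te<e$ for $0<t<1$ and let $t\to1$. In particular, $\ell(L\phi)=0$ for all $\phi\in\mathcal W_0$.

### Step 3. Inside $\Omega$, the functional $\ell$ is a solution of $Lf=0$

Fix an open set $U\Subset\Omega$ and a cutoff $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline U$. Let $g\in L^\infty(\Omega)$ vanish outside $U$, and use (E1) to solve $Lv=g$ with $v\in W_0^{1,2}(\Omega)$. By (E2), $v\in W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$. The product rule gives
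$$L(\chi v)=g+r,$$
where $|r|\le C(|v|+|Dv|)$ and $r$ vanishes outside $T=\operatorname{supp}D\chi$.

The set $T$ is a compact subset of $\Omega\setminus\overline U$, where $Lv=0$. Apply (E2) on $\Omega\setminus\overline U$ with $q=n+1$, then Sobolev's embedding and (E1):
$$\|r\|_{L^\infty}\le C\sup_T\big(|v|+|Dv|\big)\le C\|v\|_{W^{1,2}(\Omega)}\le C\|g\|_{W^{-1,2}(\Omega)}.$$
The constants do not depend on $g$. In particular $\chi v\in\mathcal W_0$, so $\ell(g+r)=0$ and
$$|\ell(g)|=|\ell(r)|\le C\|g\|_{W^{-1,2}(\Omega)}.$$

Thus $\ell$, restricted to these $g$, extends to a bounded functional on $W^{-1,2}(\Omega)$. The dual of that space is $W_0^{1,2}(\Omega)$, so there is $f_U\in W_0^{1,2}(\Omega)$ with $\ell(g)=\int f_U\cdot g$ for all such $g$.

This identity determines $f_U$ a.e. on $U$ and gives $\int_U|f_U|\le\|\ell\|$. Hence the maps $f_U|_U$ patch together to some $f\in L^1(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$, and
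$$\ell(g)=\int_\Omega f\cdot g\qquad\text{for all }g\in L^\infty(\Omega)\text{ with compact support in }\Omega.\tag{4}$$

For $\psi\in C_c^\infty(\Omega)$, the symmetry of $A$ gives
$$0=\ell(L\psi)=\int_\Omega f\cdot L\psi=-\int_\Omega ADf:D\psi.$$
So $f$ is a weak solution of $Lf=0$. By (E2), $f\in W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$, and $Lf=0$ a.e.

### Step 4. The map $f$ is nonzero a.e.

We construct $w\in\mathcal A$ with $Lw$ small near $\partial\Omega$. Let $\nu$ be the outer unit normal. There is a scalar function $\sigma\in C^2(\mathbb R^n)$ with
$$\sigma=0,\qquad D\sigma=0,\qquad D^2\sigma=\nu\otimes\nu\qquad\text{on }\partial\Omega.$$
For a $C^2$ boundary, as in [1], take $\sigma=\frac12\operatorname{dist}(\cdot,\partial\Omega)^2$ near $\partial\Omega$. For a $C^1$ boundary, apply Whitney's extension theorem [8] to the jet $(0,0,\nu\otimes\nu)$. Its compatibility conditions hold because $\nu$ is continuous and $\nu(y)\cdot(x-y)=o(|x-y|)$ uniformly for $x,y\in\partial\Omega$.

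For any polynomial map $h$, we have $\sigma h\in\mathcal W_0$ and $L(\sigma h)\in C(\overline\Omega)$. Moreover,
$$L(\sigma h)=Mh\quad\text{on }\partial\Omega,\qquad\text{where } M_{ij}=A_{ij}^{\alpha\beta}\nu_\alpha\nu_\beta.$$
The matrix $M$ is continuous and, by ellipticity, invertible. By Weierstrass's theorem, choose $h$ so close to $M^{-1}Lu_*$ on $\partial\Omega$ that $w=u_*-\sigma h\in\mathcal A$ satisfies $|Lw|<1/(2\|\ell\|)$ on $\partial\Omega$.

By continuity, the same bound holds on $\Omega\setminus U$ for some $U\Subset\Omega$. Now (3) and (4) give
$$1=\ell(Lw)=\ell(\mathbf 1_ULw)+\ell(\mathbf 1_{\Omega\setminus U}Lw)\le\int_Uf\cdot Lw+\frac12.$$
Hence $f\not\equiv0$. By (U), $f\ne0$ a.e.

### Step 5. The map $f$ determines every minimiser

Let $u$ be any minimiser, and put $K_x=\{\xi\in\mathbb R^N:F(x,\xi)\le e\}$. We claim that
$$Lu(x)\ \text{ maximises }\ \xi\mapsto f(x)\cdot\xi\ \text{ over }K_x,\qquad\text{for a.e. }x.\tag{5}$$

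Certainly $Lu(x)\in K_x$ a.e. Fix $\xi\in\mathbb Q^N$ and $U\Subset\Omega$, and let
$$S=\{x\in U:\ \xi\in K_x,\ \ f(x)\cdot(\xi-Lu(x))>0\}.$$
The map $g=Lu+\mathbf 1_S(\xi-Lu)$ satisfies $J(g)\le e$. By (3) and (4),
$$0\ge\ell(g)-\ell(Lu)=\int_Sf\cdot(\xi-Lu),$$
so $S$ is a null set. Let $\xi$ run through $\mathbb Q^N$ and $U$ through a countable exhaustion of $\Omega$. Since $K_x$ is convex with $0$ in its interior, its rational points are dense in it. This proves (5).

Now fix $x$ at which (F) and (5) hold and $f(x)\neq0$. A nonzero linear function has no interior maximum, so every maximiser in (5) satisfies $F(x,\xi)=e$. There is only one maximiser: the midpoint of two would be a maximiser with $F(x,\xi)<e$, by strict convexity.

Since $f$ does not depend on $u$, all minimisers of $E$ have the same $Lu$. By (E1) they coincide. This proves uniqueness.

At $\xi=Lu(x)$, convexity gives $F_\xi(x,\xi)\cdot\xi\ge F(x,\xi)=e>0$. In particular $F_\xi(x,\xi)\ne0$, so Lagrange's rule gives $f(x)=tF_\xi(x,\xi)$ for some real $t$. The maximum value $f(x)\cdot\xi$ is positive, so $t>0$. Together with $F(x,\xi)=e$, this is (1).

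Conversely, if $u\in\mathcal A$ satisfies (1), taking norms gives $F(\cdot,Lu)=e_\infty$ a.e. So $u$ is the minimiser. ∎

## 4. Complements

### 4.1. Existence under weaker assumptions

The separate existence result [1, Theorem 1.3] allows any bounded open $\Omega$, merely convex $F(x,\cdot)$, and any $A\in C^1(\overline\Omega)$ satisfying the Legendre–Hadamard condition. Step 1 proves this too, once (E1) is replaced as follows.

The kernel $Z$ of $L$ in $W_0^{2,2}(\Omega)$ lies in $\mathcal W_0$ by (2). We may therefore take $\phi_k\in Z^\perp$ without changing $L\phi_k$. On $Z^\perp$ we have $\|\phi\|_{W^{2,2}}\le C\|L\phi\|_{L^2}$. Otherwise there would be unit vectors $\psi_k\in Z^\perp$ with $L\psi_k\to0$ in $L^2$. By Rellich's theorem and (2), a subsequence would converge in $W^{2,2}$ to a unit vector in $Z\cap Z^\perp$, which is impossible.

### 4.2. Sufficiency when the constant is not known

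System (1) contains the number $e_\infty$, as it does in [1]. It remains sufficient when this number is treated as an unknown. For the scalar case, see [2, 3].

**Proposition 2.** *Assume (F), and let $\partial\Omega$ be Lipschitz. Let $u\in\mathcal A$, and let $f\in L^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$ be nonzero a.e. Suppose that (1) holds with some $e>0$ in place of $e_\infty$. Then $u$ is the unique minimiser, and $e=e_\infty$.*

*Proof.* We first show, by Friedrichs' commutator argument, that
$$\int_\Omega f\cdot L\phi=0\qquad\text{for all }\phi\in\mathcal W_0.\tag{6}$$
Fix $q>n$. Extended by zero, $\phi$ belongs to $W^{2,q}(\mathbb R^n)\subset C^1(\mathbb R^n)$. Hence multiplication by smooth cutoffs preserves $\mathcal W_0$. Since $\partial\Omega$ is Lipschitz, a partition of unity lets us assume that there is a ball $B$ with $\operatorname{supp}\phi+t\overline B\subset\Omega$ for all small $t>0$.

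Take $\eta\in C_c^\infty(B)$ with $\int\eta=1$. Put $\eta_t=t^{-n}\eta(\cdot/t)$ and $\phi_t=\eta_t*\phi$. Then $\phi_t\in C_c^\infty(\Omega)$, so $\int f\cdot L\phi_t=0$.

Write $L\phi=A:D^2\phi+(\operatorname{div}A)D\phi$. Since $\operatorname{div}A$ and $D\phi$ are continuous,
$$L\phi_t(x)-(\eta_t*L\phi)(x)=\int\eta_t(x-y)\big(A(x)-A(y)\big):D^2\phi(y)\,dy+o(1)$$
uniformly in $x$ as $t\to0$. By Hölder's inequality, the integral has norm at most $Ct^{1-n/q}\|D^2\phi\|_{L^q}$. Thus $L\phi_t\to L\phi$ boundedly and a.e., and dominated convergence gives (6).

Now $E(u)=e$. Let $v\in\mathcal A$ satisfy $E(v)\le e$. At a.e. point where $Lv\ne Lu$, strict convexity gives
$$F_\xi(x,Lu)\cdot L(v-u)<F(x,Lv)-e\le0,$$
and hence $f\cdot L(v-u)<0$. By (6), these points form a null set. So $v=u$ by (E1). ∎

### 4.3. Neither half of (B) can be dropped

The authors of [1] suggest that their regularity assumptions on $\partial\Omega$ and $u_0$ are technical. Theorem 1 weakens them, but uniqueness can fail if either is removed.

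Take $n=2$, $N=1$, $L=\Delta$ and $F(x,\xi)=\xi^2$. If $h\not\equiv0$ is harmonic near $\overline\Omega$, then $\int h\,\Delta u=\int h\,\Delta u_0$ for every $u\in\mathcal A$. Therefore
$$\|\Delta u\|_{L^\infty}\ge\frac{\int_\Omega h\,\Delta u_0}{\int_\Omega|h|}.\tag{7}$$
In both examples below, $|\Delta u_0|\le1$, the right side of (7) can be made arbitrarily close to $1$, and $|\Delta u_0|\le\frac12$ on some disc $D\Subset\Omega$. So $e_\infty=1$, and $u_0+\psi$ is a minimiser for every $\psi\in C_c^\infty(D)$ with $|\Delta\psi|\le\frac12$.

**A Lipschitz domain with polynomial data.** Let $\Omega=(0,1)^2$ and $u_0=(1-x_1)^3/6$, so that $\Delta u_0=1-x_1$. For $\varepsilon>0$, the function
$$h_\varepsilon(x)=\frac{(x_1+\varepsilon)(x_2+\varepsilon)}{\big((x_1+\varepsilon)^2+(x_2+\varepsilon)^2\big)^2}$$
is positive and harmonic near $\overline\Omega$. By Fatou's lemma, $\int_\Omega h_\varepsilon\to\infty$ as $\varepsilon\to0$. On the other hand, $\int_\Omega x_1h_\varepsilon\le\int_\Omega|x|^{-1}<\infty$. So the quotient in (7) tends to $1$.

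**The unit disc with data in $\mathcal W$.** Write $z=x_1+ix_2$. For $k\ge2$, let
$$h_k=\operatorname{Re}z^{(k!)^2-2},\qquad r_k=\exp\big(-k/(k!)^2\big),\qquad R_k=\{r_k<|z|<r_{k+1}\}.$$
The disc $\{|z|<r\}$ carries the fraction $r^{(k!)^2}$ of $\int_\Omega|h_k|$. Hence $R_k$ carries the fraction
$$\theta_k=\exp\big(-1/(k+1)\big)-\exp(-k)\longrightarrow1.$$
Let $g=\operatorname{sgn}h_k$ on each $R_k$ and $g=0$ elsewhere. Let $u_0\in\mathcal W$ be the Newtonian potential of $g$, so that $\Delta u_0=g$. This vanishes on $\{|z|<r_2\}$, and for $h=h_k$ the quotient in (7) is at least $2\theta_k-1\to1$.
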